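\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,vmargin=3cm,hmargin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sL}{\mathsf{L}}

\title{Integrability and hidden symmetry of asymmetric quantum Rabi models with a spin bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the asymmetric quantum Rabi model, for all values of its parameters, is the first member of an integrable many-body family. The qubit is coupled to the bosonic mode and to $N$ spins of arbitrary sizes and different couplings, whose precession frequency equals that of the mode. No rotating-wave approximation is made. We construct $N$ explicit commuting charges and prove that their joint spectrum with the Hamiltonian is simple unless the bias $\epsilon$ lies in $\frac12\Z$. For $\epsilon\in\frac12\Z$ we determine and count all degeneracies of the joint spectrum, and give in closed form a hidden $\Z_2$-symmetry which resolves them. The charges come from the Onsager algebra, and exist also for a qubit coupled to any Dolan--Grady pair, such as the transverse-field Ising ring. For a bath of spins $\frac12$ without the boson, the spectrum is exactly the solution set of $N+1$ quadratic equations.

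\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} {\it Primary} 81R12, {\it Secondary} 81Q10, 34L40, 17B80.

\noindent
{\bf Keywords and phrases:} quantum Rabi models, level crossings, hidden symmetry, Gaudin models, Onsager algebra.
\end{abstract}

\section{Introduction}

The asymmetric quantum Rabi model (AQRM) describes a biased two-level system interacting with one bosonic mode. With $\hbar=\omega=1$, it is given by
\begin{equation}\label{aqrm}
H^\epsilon_{\rm Rabi}=a^\dag a+\Delta\sigma_z+g\sigma_x(a^\dag+a)+\epsilon\sigma_x .
\end{equation}
Two questions have accompanied the model since its solution by Braak \cite{B}.

The first is why its levels cross when $\epsilon\in\frac12\Z$. The case $\epsilon=0$ was analysed by Ku\'s \cite{K}. Following the computations of Li and Batchelor \cite{LB}, Wakayama \cite{W} proved that crossings occur for $\epsilon=\frac12$. For the general case he conjectured a divisibility of constraint polynomials, which was proved by Kimoto, Reyes-Bustos and Wakayama \cite{KRW}. The symmetry operator behind the crossings was found by Mangazeev, Batchelor and Bazhanov \cite{MBB} and studied for all $\epsilon\in\frac12\Z$ in \cite{RBW}. Recently Kollar and Dutta \cite{KD} expressed it as a continuant, and Li et al.\ \cite{Li} showed that it has no kernel.

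The second question is whether the model is integrable in the way the Jaynes--Cummings model is, that is, whether it belongs to a family of many-body systems with commuting charges. Integrable spin-boson Hamiltonians with counter-rotating terms are known \cite{AFOR}, but \eqref{aqrm} is not among them. Batchelor and Zhou \cite{BZ} found Yang--Baxter structures only at $\Delta=0$ and $\omega=0$. Batchelor \cite{Ba} has shown that a rational monodromy matrix which is polynomial in $a,a^\dag$ and generates the Hamiltonian must have commuting entries.

In this paper we answer the second question affirmatively, and then answer the first for the whole family. Let $S_k=(S_k^x,S_k^y,S_k^z)$, $1\le k\le N$, be spins of sizes $j_k\in\frac12\Z_{>0}$, and put
\begin{equation}\label{model}
H=H^\epsilon_{\rm Rabi}+g^2+\sum_{k=1}^N\bigl(c_kS_k^z+s_k\sigma_xS_k^x\bigr),\qquad c_k^2+s_k^2=1,
\end{equation}
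with real $c_k,s_k$. Each spin precesses at the frequency of the mode, about its own axis, which depends on the state of the qubit. For $N=0$ this is the AQRM. Deleting the bosonic terms gives the \emph{pure spin model}, which is the Prokof'ev--Stamp model \cite{PS} of a tunnelling qubit in a non-interacting spin bath, with equal precession frequencies.

We construct $N$ explicit, at most three-body, charges $Q_k$ commuting with $H$ and with each other (Theorem \ref{main}). A joint eigenspace of $H,Q_1,\dots,Q_N$ has dimension at most two, whatever $N$ is, and dimension two forces $\epsilon\in\frac12\Z$ (Theorem \ref{mult}). For such $\epsilon$ there is a further symmetry $J$, without kernel, whose square is a polynomial in $H$ and the $Q_k$ (Theorem \ref{hidden}). The degenerate joint eigenspaces are described by Juddian solutions, and $J$ splits each of them (Theorem \ref{cross}). Wakayama's divisibility holds for every $N$ (Corollary \ref{div}). Finally, Theorem \ref{bethe} gives the full spectrum of the pure spin model with $j_k=\frac12$.

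The starting point is that $\sigma_z(H-\lambda)$ is a non-Hermitian Gaudin Hamiltonian, in which the eigenvalue $\lambda$ plays the role of a magnetic field. Its charges depend on $\lambda$, and we replace $\lambda$ by $H$. This replacement is the coupling constant metamorphosis of Hietarinta, Grammaticos, Dorizzi and Ramani \cite{HGDR}. The Gaudin algebra involved is of the non-skew-symmetric type of Skrypnyk \cite{S} and Claeys et al.\ \cite{CDDF}, which was applied to XY central spin models in \cite{vTL}. Commuting quadratic elements for the Onsager algebra also occur in the nonlinear supersymmetry of Klishevich and Plyushchay \cite{KP}. To our knowledge the integrability of \eqref{model} has not been observed before. For $N=0$ our commuting family consists of polynomials in $H$, in agreement with \cite{Ba}, and the results of \S\ref{sec5}--\S\ref{sec6} reduce to those of \cite{KRW,RBW,Li}.

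\section{Bargmann picture of the model}

We assume that $g,\Delta>0$, that $c_ks_k\neq0$, and that the numbers $u_k:=c_k^2$ are distinct. The boson acts on the Bargmann space $\mathcal B$ by $a^\dag=w$, $a=\partial_w$. Let $V_{\rm s}$ be the space of the $N$ spins, and let $V=\mathcal B\otimes V_{\rm s}$. Then $H=Z+\Delta\sigma_z+\sigma_x(X+\epsilon)$ on $\C^2\otimes V$, where
\[
Z=a^\dag a+g^2+\sum_kc_kS_k^z,\qquad X=g(a+a^\dag)+\sum_ks_kS_k^x .
\]
We treat the pure spin model at the same time. For it $V=V_{\rm s}$, and all terms containing $a$, $a^\dag$ or $g$ are to be omitted.

The involution $U=(-1)^{a^\dag a+\sum_k(S_k^z+j_k)}$ commutes with $Z$ and anticommutes with $X$. Hence conjugation by $P=\sigma_zU$ changes $\epsilon$ into $-\epsilon$.

The operator $H$ is self-adjoint with compact resolvent, and its eigenvectors lie in the common domain of all powers of $a^\dag a$. Every operator below is a polynomial in $a,a^\dag,U$ with matrix coefficients, and is considered on this domain. If such an operator kills all eigenvectors of $H$, it is zero, because the range of its formal adjoint is orthogonal to all of them.

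Put
\[
A=Z+X=(a^\dag+g)(a+g)+\sum_k(c_kS_k^z+s_kS_k^x),\qquad B=Z-X=UAU .
\]
Both have the eigenvalues $\theta_n=n-\sum_kj_k$, $0\le n\le d$, where $d=\infty$ with the boson and $d=2\sum_k j_k$ without it. Let $V_n$ and $V_n^*=UV_n$ be the respective eigenspaces, with the obvious meaning for $V_{<n}$, $V_{\ge n}$, etc. We call $V_n$ the $n$-th \emph{level}. The space $V_0$ is a line, and so is $V_d$ if $d<\infty$. The algebraic sum of the levels is denoted by $V_{\rm fin}$. With the boson it equals $e^{-gw}\C[w]\otimes V_{\rm s}$. The operators $a$, $a^\dag$, $S_k^\alpha$, and hence $B$, change the level by at most one. The level is raised by
\[
e_0=2g(a^\dag+g),\qquad e_k=c_ks_k(c_kS_k^x-s_kS_k^z+iS_k^y),
\]
and lowered by $f_k=e_k^\dag$. These are ladder operators of the individual tensor factors, so
\begin{equation}\label{ladder}
\bigcap_k\ker f_k=V_0,\qquad \sum_ke_kV_n=V_{n+1},\qquad \bigcap_k\ker e_k=V_d\quad(d<\infty).
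\end{equation}

\begin{lem}\label{flags}
If $n+m<d$, then $V_{\le n}\cap V^*_{\le m}=0$.
\end{lem}
\begin{proof}
With the boson, the two spaces consist of polynomials multiplied by $e^{-gw}$ and by $e^{gw}$ respectively. Let $d<\infty$. On the $k$-th spin the two increasing flags belong to distinct Borel subalgebras of $\mathfrak{sl}_2$, as $s_k\ne0$. Their common Cartan subalgebra has a weight basis $v_0,\dots,v_{2j_k}$ whose initial segments span the first flag and whose final segments span the second. Thus $V_{\le n}$ is spanned by the $v_{p_1}\otimes\dots\otimes v_{p_N}$ with $\sum p_k\le n$, and $V^*_{\le m}$ by those with $\sum p_k\ge d-m$.
\end{proof}

From now on we write $\psi={}^t(\psi_1,\psi_2)$ in the basis in which $\sigma_x={\rm diag}(1,-1)$ and $\sigma_z$ interchanges the components. With $A_\lambda=A+\epsilon-\lambda$ and $B_\lambda=B-\epsilon-\lambda$, the equation $H\psi=\lambda\psi$ becomes
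\begin{equation}\label{eig}
A_\lambda\psi_1=-\Delta\psi_2,\qquad B_\lambda\psi_2=-\Delta\psi_1 .
\end{equation}
So $\psi$ is determined by $\psi_2$, which is subject only to $A_\lambda B_\lambda\psi_2=\Delta^2\psi_2$.

If $\lambda=\theta_n+\epsilon$ with $1\le n\le d$, then $A_\lambda B_\lambda$ preserves $V_{<n}$. An eigenvector with this eigenvalue and with $\psi_2\in V_{<n}$ is called \emph{Juddian}. It exists if and only if $\Delta^2$ is a root of the \emph{constraint polynomial}
\[
\cP_n^\epsilon(t)=\det\bigl(t-A_\lambda B_\lambda|_{V_{<n}}\bigr),\qquad\lambda=\theta_n+\epsilon .
\]
For $N=0$ this is a tridiagonal determinant with diagonal entries $t+4g^2p-p^2-2p\epsilon$ and off-diagonal products $4g^2p(p-1)(n-p+1)$, $1\le p\le n$. It is therefore the polynomial $P_n^{(n,\epsilon)}(4g^2,t)$ of \cite{W}.

\section{Currents of the Onsager algebra}

Define
\begin{align*}
x(u)&=\frac{g(a+a^\dag)}{u-1}+\sum_k\frac{s_kS_k^x}{u-u_k},\qquad
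y(u)=\frac{ig(a-a^\dag)}{u-1}+\sum_k\frac{c_ks_kS_k^y}{u-u_k},\\
z(u)&=\frac{a^\dag a+g^2}{u-1}+\frac{2g^2}{(u-1)^2}+\sum_k\frac{c_kS_k^z}{u-u_k}.
\end{align*}
Note that $ux(u)\to X$ and $uz(u)\to Z$ as $u\to\infty$. Let $(\phi_1,\phi_2,\phi_3)=(u,1,1-u)$. We call $(l_1,l_2,l_3)$ a \emph{current triple} if, with $m_\alpha=\phi_\alpha l_\alpha$,
\begin{equation}\label{cur}
[l_\alpha(u),l_\alpha(v)]=0,\qquad
[l_\alpha(u),l_\beta(v)]=i\,\frac{m_\gamma(v)-m_\gamma(u)}{u-v}
\end{equation}
for each cyclic permutation $(\alpha,\beta,\gamma)$ of $(1,2,3)$. These relations are unchanged if a scalar multiple of $1/\phi_\alpha$ is added to $l_\alpha$.

\begin{lem}\label{triple}
$(x,y,z)$ is a current triple.
\end{lem}
\begin{proof}
We may treat each tensor factor separately. For a spin put $(b_1,b_2,b_3)=(s_k,c_ks_k,c_k)$. The condition $c_k^2+s_k^2=1$ gives $b_\alpha b_\beta=\phi_\gamma(u_k)b_\gamma$. Then \eqref{cur} follows from
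\[
\frac{\phi(v)}{v-u_k}-\frac{\phi(u)}{u-u_k}=\frac{(u-v)\phi(u_k)}{(u-u_k)(v-u_k)},
\]
valid for affine $\phi$. For the boson, multiply the second relation by $(u-1)(v-1)$. Both sides become $-2ig^2$, $ig(a+a^\dag)$ and $g(a^\dag-a)$ for $\alpha=1,2,3$ respectively.
\end{proof}

We now introduce the bias and the eigenvalue as shifts of the currents:
\[
\hat x=x+\frac\epsilon u,\qquad \hat z=z+\frac\lambda{1-u},\qquad
\tau_0(u)=u\hat x^2+y^2+(1-u)\hat z^2,\qquad \tau_\pm(u)=\tau_0(u)\pm iy(u).
\]
The commutativity in the next proposition is of a known kind \cite{S,CDDF}. We include the proof. Braces denote anticommutators.

\begin{prop}\label{gaudin}
We have $[\tau_+(u),\tau_+(v)]=[\tau_-(u),\tau_-(v)]=0$ and
\[
\tau_+(u)A_\lambda=A_\lambda\tau_-(u),\qquad \tau_-(u)B_\lambda=B_\lambda\tau_+(u).
\]
\end{prop}
\begin{proof}
For any current triple let $T(u)=\sum_\alpha\phi_\alpha l_\alpha^2$. By \eqref{cur},
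\begin{equation}\label{Tl}
[T(u),l_\beta(v)]=\frac i{u-v}\bigl(\{m_\alpha(u),m_\gamma(v)\}-\{m_\gamma(u),m_\alpha(v)\}\bigr).
\end{equation}
Using $\{b,\{a,c\}\}-\{c,\{a,b\}\}=[[b,c],a]$, we obtain
\[
[T(u),T(v)]=\sum_\beta\{m_\beta(v),[T(u),l_\beta(v)]\}
=\frac i{u-v}\sum_{\rm cyclic}\bigl[[m_\beta(v),m_\gamma(v)],m_\alpha(u)\bigr].
\]
This vanishes, since $[l_\beta(v),l_\gamma(v)]=-im_\alpha'(v)$ commutes with $m_\alpha(u)$. The triple $(\hat x,y\pm\frac i2,\hat z)$ has $T=\tau_\pm-\frac14$, which proves the first assertion.

Next apply \eqref{Tl} to $(\hat x,y,\hat z)$, multiply by $v$ and let $v\to\infty$. Since $(m_1,m_2,m_3)(v)\to(X+\epsilon,0,\lambda-Z)$, we get
\[
[\tau_0,Z-\lambda]=-i\{y,X+\epsilon\},\qquad[\tau_0,X+\epsilon]=-i\{y,Z-\lambda\}.
\]
The sum and the difference of these are the remaining assertions.
\end{proof}

\section{Lie theoretical construction of the conserved charges}

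Put
\[
D(\lambda)=\sigma_z(H-\lambda)-\Delta=\begin{bmatrix}0&B_\lambda\\A_\lambda&0\end{bmatrix}.
\]
For a polynomial $K(\lambda)=\sum_pK_p\lambda^p$ with operator coefficients, write $K^\sharp=\sum_pK_pH^p$. Thus $K^\sharp\psi=K(\lambda)\psi$ whenever $H\psi=\lambda\psi$.

\begin{lem}\label{subst}
The map $K\mapsto K^\sharp$ is an algebra homomorphism from the polynomials commuting with $D(\lambda)$ to the operators commuting with $H$.
\end{lem}
\begin{proof}
If $K$ commutes with $D$, then $(H-\lambda)K=\sigma_zK\sigma_z(H-\lambda)$. The operation $\sharp$ sends the left side to $[H,K^\sharp]$ and the right side to $0$. Consequently $(K'K)^\sharp=\sum_pK'_pK^\sharp H^p=K'^\sharp K^\sharp$.
\end{proof}

\begin{thm}\label{main}
The operators
\begin{equation}\label{Qu}
\cQ(u)=u\,x(u)^2+y(u)^2+(1-u)z(u)^2+2\epsilon\,x(u)+\{z(u),H\}
\end{equation}
satisfy $[\cQ(u),H]=[\cQ(u),\cQ(v)]=0$. In particular, $H$ and the symmetric operators
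\begin{equation}\label{Qk}
Q_k=2c_ks_k\bigl(c_kS_k^xx_k+S_k^yy_k+s_kS_k^zz_k\bigr)+s_k^2(S_k^x)^2-c_k^2(S_k^z)^2+2\epsilon s_kS_k^x+c_k\{S_k^z,H\}
\end{equation}
commute with one another. Here $x_k,y_k,z_k$ are the values at $u_k$ of the currents with the $k$-th spin omitted. In the model with the boson, the monomials $\prod_kQ_k^{p_k}$, $0\le p_k\le2j_k$, are linearly independent over $\C[H]$.
\end{thm}
\begin{proof}
By Proposition \ref{gaudin}, the operators $\tau(u):={\rm diag}(\tau_-,\tau_+)=\tau_0-i\sigma_xy$ commute with each other and with $D(\lambda)$. Letting $v\to\infty$ in \eqref{cur} gives $[z(u),H]=\sigma_x[z(u),X]=i\sigma_xy(u)$. Hence $2zH-i\sigma_xy=\{z,H\}$, and
\begin{equation}\label{sharp}
\tau(u)^\sharp=\cQ(u)+\frac{H^2}{1-u}+\frac{\epsilon^2}u .
\end{equation}
Lemma \ref{subst} now gives the commutativity, and $Q_k$ is the residue of $\cQ(u)$ at $u_k$.

The terms containing $a^\dag a$ cancel in \eqref{Qk}, leaving
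\begin{equation}\label{first}
Q_k=-\frac{2gc_k}{s_k}\bigl(M_ka^\dag+M_k^\dag a\bigr)+(\text{a constant matrix}),\qquad M_k=c_kS_k^x-s_k\sigma_xS_k^z-iS_k^y .
\end{equation}
The leading symbol of $H$ in $a,a^\dag$ is scalar. Given a nontrivial relation over $\C[H]$ among the monomials, take its symbol of highest degree at $a=a^\dag=1$, $\sigma_x=1$. This is a nontrivial linear relation among the $\prod_k(c_kS_k^x-s_kS_k^z)^{p_k}$. There is none, since the $k$-th operator acts on the $k$-th spin with $2j_k+1$ distinct eigenvalues.
\end{proof}

Expanding \eqref{Qu} at its poles, we find
\begin{equation}\label{pf}
\cQ(u)=\sum_{k=1}^N\Bigl(\frac{j_k(j_k+1)u_k(1-u_k)}{(u-u_k)^2}+\frac{Q_k}{u-u_k}\Bigr)
+\frac{Q_0}{u-1}+\frac{4g^2H+2g^2-4g^4}{(u-1)^2}-\frac{4g^4}{(u-1)^3},
\end{equation}
where $Q_0=0$ in the pure spin model. The behaviour at infinity gives
\begin{equation}\label{sum}
Q_0+Q_1+\dots+Q_N=X^2-Z^2+2\epsilon X+\{Z,H\}=H^2-\Delta^2-\epsilon^2 .
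\end{equation}
Thus $\cQ(u)\in\C[H,Q_1,\dots,Q_N]$.

The commutativity used only \eqref{cur}, and so it holds in much greater generality.

\begin{cor}\label{DG}
Let $A,B$ be elements of any associative $\C$-algebra satisfying the Dolan--Grady relations $[A,[A,[A,B]]]=[A,B]$ and $[B,[B,[B,A]]]=[B,A]$. Then there are series $x,y,z$ in $u^{-1}$, whose coefficients are Lie polynomials in $A,B$, such that
\[
H=\begin{bmatrix}A+\epsilon&\Delta\\ \Delta&B-\epsilon\end{bmatrix}
\]
and all coefficients of \eqref{Qu} commute with one another.
\end{cor}
\begin{proof}
The Lie algebra presented by these relations is the Onsager algebra \cite{D,R}. In its loop realization it is the algebra of $\mathfrak{sl}_2$-valued functions of $\vartheta$ generated by $cS^z\pm sS^x$, where $c=\cos\vartheta$ and $s=\sin\vartheta$. Repeated brackets show that it contains $c^{2p}sS^x$, $c^{2p+1}sS^y$ and $c^{2p+1}S^z$ for all $p\ge0$. These are the coefficients of $(sS^x,csS^y,cS^z)/(u-c^2)$, which is a current triple by the proof of Lemma \ref{triple}. Let $(x,y,z)$ be its image. The proofs above apply to formal series without change.
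\end{proof}

\begin{rem}
One may take $A=\frac14\sum_k\sigma_k^z\sigma_{k+1}^z$ and $B=\frac14\sum_k\sigma_k^x$ on a ring. Then $H$ describes a tunnelling qubit which switches the ring between the two terms of the transverse-field Ising Hamiltonian.
\end{rem}

\section{Multiplicities of the joint spectrum}\label{sec5}

A \emph{joint eigenspace} means a common eigenspace $W\neq0$ of $H,Q_1,\dots,Q_N$. The Hilbert space is the orthogonal sum of these. As in any integrable system, levels with different values of the charges may cross. We are concerned with the degeneracies that the charges do not explain. By \eqref{sharp}, if $H=\lambda$ on $W$, there is a scalar function $q(u)$ with $\tau_+(u)\psi_2=q(u)\psi_2$ for all $\psi\in W$.

\begin{lem}\label{tri}
Put $u_0=1$, $e(u)=\sum_ke_k/(u-u_k)$ and $f(u)=\sum_kf_k/(u-u_k)$. Then
\[
\tau_+(u)=\Gamma(u)+A_\lambda\bigl(e(u)+f(u)\bigr),
\]
where $\Gamma(u)$ is polynomial in $\lambda$ and preserves every level.
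\end{lem}
\begin{proof}
Let $\mu=ux-(1-u)z-A$. From the definitions, $\mu+iy=e$, $\mu-iy=f$, and $x+z$ commutes with $A$. Since $u\hat x-(1-u)\hat z=A_\lambda+\mu$, we have
\[
\tau_+=u(1-u)(\hat x+\hat z)^2+(A_\lambda+\mu)^2+y^2+iy .
\]
Here $\mu^2+y^2=\frac12\{e,f\}$ commutes with $A$. Also $[A,\mu]=iy$, so $\{A_\lambda,\mu\}+iy=2A_\lambda\mu$.
\end{proof}

\begin{thm}\label{mult}
Every joint eigenspace $W$ has dimension at most two. If $\dim W=2$, then $\epsilon\in\frac12\Z$, the eigenvalue of $H$ has the form $\lambda=\theta_n+\epsilon=\theta_m-\epsilon$, and $W$ contains a Juddian vector.
\end{thm}
\begin{proof}
For $\psi\in W$ let $\varphi_p$ be the component of $\psi_2$ in $V_p$. Lemma \ref{tri} gives
\begin{equation}\label{rec}
(\theta_p+\epsilon-\lambda)\bigl(e(u)\varphi_{p-1}+f(u)\varphi_{p+1}\bigr)=\bigl(q(u)-\Gamma(u)\bigr)\varphi_p .
\end{equation}
Suppose that $\lambda-\epsilon$ is not an eigenvalue of $A$. As the $u_k$ are distinct, \eqref{rec} and \eqref{ladder} show inductively that $\varphi_0=0$ implies $\psi=0$. So $\dim W=1$. Conjugation by $P$ changes $\epsilon$ into $-\epsilon$ in both $H$ and $\cQ(u)$, so the same holds if $\lambda+\epsilon$ is not an eigenvalue of $A$. We may therefore assume that $\lambda=\theta_n+\epsilon=\theta_m-\epsilon$, whence $2\epsilon=m-n\in\Z$.

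\emph{The case $d<\infty$.} By \eqref{eig}, $\varphi_n=0$. By \eqref{rec} and \eqref{ladder}, $\varphi_0=0$ implies $\varphi_p=0$ for $p<n$, and $\varphi_d=0$ implies $\varphi_p=0$ for $p>n$. Hence $\dim W\le2$. If equality holds, some nonzero $\psi\in W$ has $\varphi_d=0$, and it is Juddian.

\emph{The case $d=\infty$.} The equation $H\psi=\lambda\psi$ reads $(w+g\sigma_x)\psi'=(C-gw\sigma_x)\psi$ with a constant matrix $C$. Thus $\psi'=\Omega(w)\psi$, where $\Omega$ is rational and $\Omega(\infty)=-g\sigma_x$. Eliminating $\psi'$ from \eqref{first}, we turn the eigenvalue equations of the $Q_k$ into
\begin{equation}\label{alg}
\bigl(M_k+O(w^{-1})\bigr)\psi(w)=0\qquad(1\le k\le N),
\end{equation}
with rational coefficients. On each eigenspace of $\sigma_x$, the matrix $M_k$ is a lowering operator of the $k$-th spin. So the common kernel of the $M_k$ is spanned by two vectors $v_\pm$ with $\sigma_xv_\pm=\pm v_\pm$. For large $|w|$ the solution space of \eqref{alg} therefore has dimension at most two. Since $\psi$ is determined by its value at such a point, $\dim W\le2$.

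Let $\dim W=2$. Then \eqref{alg} has constant rank near $\infty$, and its solution space has a frame $R(w)$, holomorphic at $\infty$, with $R(\infty)=(v_+,v_-)$. Write $\psi=R\chi$. The vectors $\chi$ form the full solution space of a $2\times2$ system whose matrix is holomorphic at $\infty$, with value ${\rm diag}(-g,g)$. Put $\eta=\chi_1+\chi_2$. The map $\chi\mapsto(\eta,\eta')$ is holomorphic and invertible at $\infty$. So the functions $\eta$ are all the solutions of a second order equation with coefficients holomorphic at $\infty$ and limiting form $\eta''=g^2\eta$.

Such an equation has a solution $\eta\sim e^{-gw}w^\rho$ in $|\arg w|\le\frac{3\pi}2-\delta$, for some exponent $\rho$ and any $\delta>0$ \cite[Ch.~7, Theorems 2.1 and 2.2]{O}. By Cauchy's estimate, $e^{gw}\eta'$ too has polynomial growth in $|\arg w|\le\pi$. For the corresponding $\psi\in W$, the entire function $e^{gw}\psi$ has polynomial growth in all directions. Hence $\psi_2\in V_{\rm fin}$. If $\varphi_p$ is its highest nonzero component, then \eqref{rec} gives $(p+1-n)e_0\varphi_p=0$. As $e_0$ is injective, $p=n-1$ and $\psi$ is Juddian.
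\end{proof}

\section{Hidden symmetry and degeneracies for $\epsilon\in\frac12\Z$}\label{sec6}

In view of the conjugation by $P$, we may take $\epsilon=\ell/2$ with $\ell\in\Z_{\ge0}$. Define
\[
L=iy(0)-z(0)=(a^\dag+g)(a-g)+\sum_k\frac{S_k^z-is_kS_k^y}{c_k}.
\]
The bosonic term has the eigenfunctions $(w+g)^pe^{gw}$, $p\ge0$. The $k$-th spin term is similar to $S_k^z$, because $(1-s_k^2)/c_k^2=1$. So $L$ has the eigenvalues $\theta_n$, with eigenspaces $\Lambda_n$ of dimension $\dim V_n$. Note also that $ULU=L^\dag$, and that $L$ changes the level by at most one.

The $\Lambda_n$ form the split decomposition of the pair $(A,B)$ in the sense of \cite{ITT}. The bosonic part of $L$ is the non-Hermitian number operator used in \cite{KD}.

\begin{lem}\label{split}
Put $\nu=(z-iy+L)/u$, $\rho=z-\nu$ and $r_\pm=\rho\pm x$. Then
\[
[L,\nu]=0,\qquad[L,r_\pm]=\pm r_\pm,\qquad[L,A]=A-L,\qquad[L,B]=-(B-L).
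\]
Moreover $V^*_{\le n}=\Lambda_0\oplus\dots\oplus\Lambda_n$ and $\Lambda_n\subset V_{\ge n}$.
\end{lem}
\begin{proof}
Setting one variable equal to $0$ in \eqref{cur} gives $[L,z]=[L,iy]=x$ and $[L,x]=\rho$. The first two relations follow. The other two follow from $ur_+\to A-L$ and $ur_-\to B-L$ as $u\to\infty$.

Thus $B$ is block triangular on $\Lambda_0\oplus\dots\oplus\Lambda_n$, with diagonal blocks $\theta_0,\dots,\theta_n$. By dimension this space is $V^*_{\le n}$. Applying $U$, we see that $V_{<n}$ is spanned by eigenvectors of $L^\dag$ with eigenvalues $\theta_p$, $p<n$. These are orthogonal to $\Lambda_n$.
\end{proof}

Let
\[
\Phi(\xi)=\prod_{p=0}^{\ell-1}\Bigl(\xi-\frac{\ell-1}2+p\Bigr),\qquad \sL=L-\lambda+\tfrac12\sigma_x .
\]
In the next statement a superscript indicates the value of the bias.

\begin{prop}\label{inter}
We have $\Phi(\sL)D^\epsilon=D^{-\epsilon}\Phi(\sL)$ and $\Phi(\sL)\tau^\epsilon(u)=\tau^{-\epsilon}(u)\Phi(\sL)$.
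\end{prop}
\begin{proof}
Everything rests on the identity
\begin{equation}\label{Phi}
(\xi-\epsilon)\Phi(\xi+\tfrac12)=(\xi+\epsilon)\Phi(\xi-\tfrac12).
\end{equation}
Take $\xi=L-\lambda$. Then $A_\lambda^{\pm\epsilon}=\xi\pm\epsilon+(A-L)$, where $A-L$ raises $\xi$ by one. So \eqref{Phi} gives $\Phi(\xi-\frac12)A_\lambda^\epsilon=A_\lambda^{-\epsilon}\Phi(\xi+\frac12)$. In the same way $\Phi(\xi+\frac12)B_\lambda^\epsilon=B_\lambda^{-\epsilon}\Phi(\xi-\frac12)$. This is the first assertion.

For the second, put $\hat\nu=\nu+\lambda/(1-u)$ and $\kappa=(1-u)\nu+L$, so that $\hat z=\hat\nu+\rho$ and $iy=\kappa+\rho$. Substitution gives
\[
\tau^\epsilon=\Xi+2\epsilon x-\{\rho,\sL\}
=\Xi-r_+\bigl(\sL+\tfrac12-\epsilon\bigr)-r_-\bigl(\sL-\tfrac12+\epsilon\bigr),
\]
where $\Xi=(1-u)\hat\nu^2-\kappa^2-\sigma_x\kappa-\frac u2\{r_+,r_-\}+\epsilon^2/u$ commutes with $\sL$ and is even in $\epsilon$. Now use $\Phi(\sL)r_\pm=r_\pm\Phi(\sL\pm1)$ and \eqref{Phi} with $\xi=\sL\pm\frac12$.
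\end{proof}

\begin{thm}\label{hidden}
The operator
\[
J=\Bigl(P\,\Phi\bigl(L-\lambda+\tfrac12\sigma_x\bigr)\Bigr)^\sharp
\]
has the following properties.
\begin{enumerate}
\item It is symmetric and commutes with $H,Q_1,\dots,Q_N$.
\item It annihilates no eigenvector of $H$.
\item $J^2\in\C[H,Q_1,\dots,Q_N]$.
\end{enumerate}
In particular ${\rm sgn}\,J$ is a unitary involution commuting with $H$ and all the charges.
\end{thm}
\begin{proof}
(1) Conjugation by $P$ sends $D^{-\epsilon},\tau^{-\epsilon}$ to $D^\epsilon,\tau^\epsilon$. So $P\Phi(\sL)$ commutes with $D^\epsilon$ and $\tau^\epsilon(u)$, and Lemma \ref{subst} gives the commutativity.

The operators $H,Q_k,J$ are real in the standard basis. By Theorem \ref{mult}, for $\Delta$ outside a countable set all joint eigenspaces are lines. On each of them $J$ and $J^\dag$ act by the same real number, so $J=J^\dag$. Since $J$ is polynomial in $\Delta$, this holds for every $\Delta$.

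(2) Suppose that $H\psi=\lambda\psi$ and $\Phi(\sL)\psi=0$. The roots of $\Phi$ are simple. So $\psi_1$ and $\psi_2$ are sums of eigenvectors of $L$ with eigenvalues in $[\lambda-\epsilon,\lambda+\epsilon]$. By Lemma \ref{split}, $\psi_1$ lies in the spectral subspace where $A_\lambda\ge0$, and $\psi_2$ in the one where $B_\lambda\le0$. But \eqref{eig} shows that the real numbers $\langle\psi_1,A_\lambda\psi_1\rangle$ and $\langle\psi_2,B_\lambda\psi_2\rangle$ are equal. Both must vanish. Hence $A_\lambda\psi_1=0$, and $\psi=0$ by \eqref{eig}.

(3) The matrix $(P\Phi(\sL))^2$ is diagonal. Its lower entry
\[
G(\lambda)=\Phi(L^\dag-\lambda+\tfrac12)\,\Phi(L-\lambda-\tfrac12)
\]
commutes with the commutative $\C[\lambda]$-algebra $\mathcal T$ generated by the $\tau_+(u)$. Let $v_0$ span $V_0$ and put $\mathcal M=\mathcal Tv_0\subset\C[\lambda]\otimes V_{\rm fin}$. We claim that $Gv_0\in\mathcal M$.

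It suffices to check this after localizing at each $\lambda_0\in\C$. Let $\mathcal O$ be the local ring and $\mathcal M_0$ the localized module. For $\varphi\in V_p$, Lemma \ref{tri} gives
\begin{equation}\label{up}
\tau_+(u)\varphi\equiv(\theta_{p+1}+\epsilon-\lambda)\,e(u)\varphi\pmod{\mathcal O\otimes V_{\le p}},
\end{equation}
and the vectors $e(u)\varphi$ span $V_{p+1}$ by \eqref{ladder}. If $\lambda_0\ne\theta_n+\epsilon$ for all $1\le n\le d$, induction yields $\mathcal M_0=\mathcal O\otimes V_{\rm fin}$.

If $\lambda_0=\theta_n+\epsilon$, the factor in \eqref{up} is a unit except for $p+1=n$, where it is $\lambda_0-\lambda$. The same induction yields
\[
\mathcal M_0\supset\mathcal O\otimes V_{<n}+(\lambda-\lambda_0)\,\mathcal O\otimes V_{\rm fin}.
\]
So we need $G(\lambda_0)v_0\in V_{<n}$. The right factor of $G(\lambda_0)$ has degree $\ell$ in $L$, and sends $v_0$ into $V_{<n+\ell}=\bigoplus_{p<n+\ell}U\Lambda_p$. The left factor is scalar on each $U\Lambda_p$ and vanishes for $n\le p<n+\ell$. The claim follows.

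Choose $K\in\mathcal T$ with $Gv_0=Kv_0$. Then $G-K$ kills $\mathcal M$, which contains a nonzero $\C[\lambda]$-multiple of each vector of $V_{\rm fin}$. Hence $G=K$. By \eqref{sharp}--\eqref{sum} there is $K'\in\C[H,Q_1,\dots,Q_N]$ such that $J^2\psi$ and $K'\psi$ have the same second component for every eigenvector $\psi$ of $H$. By \eqref{eig} they coincide, so $J^2=K'$.
\end{proof}

In the pure spin model, conjugation by $P\sigma_x\exp(i\pi\sum_kS_k^y)$ sends $(x,y,z,H)$ to $(x,-y,-z,-H)$. It also reverses $L$ and $\sigma_x$, and fixes $P$ up to sign. Therefore it fixes $\cQ(u)$, and fixes $J$ up to sign. For this model it is thus enough to consider $\lambda\le0$.

\begin{thm}\label{cross}
Let $\epsilon=\ell/2$, and let $W$ be a joint eigenspace, with $\lambda\le0$ in the pure spin model. Then $\dim W=2$ if and only if $W$ contains a Juddian vector. In that case $J$ has two opposite nonzero eigenvalues on $W$. Consequently the whole joint spectrum of $H,Q_1,\dots,Q_N,{\rm sgn}\,J$ is simple.
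\end{thm}
\begin{proof}
One implication is Theorem \ref{mult}. Conversely, let $\psi\in W$ be Juddian with $\lambda=\theta_n+\epsilon$, and put $m=n+\ell$. If $d<\infty$, the condition $\lambda\le0$ means $n+m\le d$. We have $\psi_2\in V_{\le n-1}$ and $\psi_1\in V_{\le n}$, so
\[
(J\psi)_2=U\Phi(L-\lambda+\tfrac12)\psi_1\in V^*_{\le m}.
\]
This vector is nonzero by Theorem \ref{hidden}(2) and \eqref{eig}. By Lemma \ref{flags} it is not proportional to $\psi_2$. Thus $\dim W=2$ and $J|_W$ is not scalar, while $J^2|_W$ is a nonzero scalar by Theorem \ref{hidden}.
\end{proof}

We can now count the crossings and extend Wakayama's divisibility.

\begin{cor}\label{div}
Let $n\ge1$ and $m=n+\ell$, with $n+m\le d$.
\begin{enumerate}
\item The number of two-dimensional joint eigenspaces with $\lambda=\theta_n+\ell/2$ equals the multiplicity of $\Delta^2$ as a root of $\cP_n^{\ell/2}$.
\item All roots of $\cP_n^{\ell/2}$ are real. With multiplicities, the number of positive roots is the number of positive eigenvalues of the compression of $\theta_m-B$ to $V_{<n}$. It equals $\dim V_{<n}$ when $g$ and the $s_k$ are small enough.
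\item $\cP_{n+\ell}^{-\ell/2}(t)=\mathcal A_n^\ell(t)\,\cP_n^{\ell/2}(t)$ for a polynomial $\mathcal A_n^\ell$ which is positive for $t>0$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\lambda=\theta_n+\ell/2$ and let $C$ be the compression in (2). On $V_{<n}$ we have $A_\lambda B_\lambda=(\theta_n-A)C$, with $\theta_n-A$ positive definite. This is similar to $(\theta_n-A)^{1/2}C(\theta_n-A)^{1/2}$, so it is diagonalizable with the inertia of $C$. Moreover $C$ is the compression of $\theta_m-A+2X$, which is positive definite for small $g,s_k$. This proves (2).

By Lemma \ref{tri}, $\tau_+(u)$ preserves $V_{<n}$. So the span of the Juddian vectors is the direct sum of its intersections with the joint eigenspaces. By Theorem \ref{cross} and its proof, each two-dimensional $W$ contains exactly one Juddian line and the others contain none. This proves (1).

Conjugating by $U$, we see that $\cP_m^{-\ell/2}$ is the characteristic polynomial of $(B-\theta_m)(A-\theta_n)$ on $V^*_{<m}$, and $\cP_n^{\ell/2}$ is that of $(B-\theta_n)(A-\theta_m)$ on $V^*_{<n}$. By Proposition \ref{inter}, $\Phi(L-\lambda+\frac12)$ intertwines these operators. By Lemma \ref{split} it maps $V^*_{<m}$ onto $V^*_{<n}$ with kernel $\Lambda_n\oplus\dots\oplus\Lambda_{m-1}$. Let $\mathcal A_n^\ell$ be the characteristic polynomial on this kernel. It is real and monic. A root $\Delta^2>0$ with eigenvector $\psi_1$ would give an eigenvector ${}^t(\psi_1,-\Delta^{-1}A_\lambda\psi_1)$ of $H$ killed by $\Phi(\sL)$, contrary to Theorem \ref{hidden}(2).
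\end{proof}

\begin{rem}
For $n=1$ the crossing occurs exactly when $\Delta^2+4g^2+2\sum_kj_ks_k^2=\ell+1$. For the boson and $N$ spins $\frac12$ we have $\dim V_{<n}=\sum_{p<n}(n-p)\binom Np$. So, for $n\ge N$ and weak coupling, there are $2^N(n-N/2)$ such crossings at the energy $\theta_n+\ell/2$ as $\Delta$ runs over $(0,\infty)$.
\end{rem}

\section{The spectrum for a bath of spins $\frac12$}

Gaudin charges of spins $\frac12$ are known to obey quadratic relations \cite{CDDF}. Together with Theorem \ref{mult}, such relations determine the spectrum completely.

\begin{thm}\label{bethe}
Consider the pure spin model with all $j_k=\frac12$ and any real $\epsilon$. Counted with multiplicity, the joint eigenvalues $(\lambda,q_1,\dots,q_N)$ of $(H,Q_1,\dots,Q_N)$ are exactly the complex solutions of $\sum_kq_k=\lambda^2-\Delta^2-\epsilon^2$ and
\[
\frac{\bigl(q_k+\frac{2u_k-1}4\bigr)^2}{u_k(1-u_k)}
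=\frac{\lambda^2}{1-u_k}+\frac{\epsilon^2}{u_k}-\frac14
+\sum_{p\ne k}\Bigl(\frac{q_p}{u_k-u_p}+\frac{3u_p(1-u_p)}{4(u_k-u_p)^2}\Bigr)\qquad(1\le k\le N).
\]
All $2^{N+1}$ solutions are real, and they are distinct if $\epsilon\notin\frac12\Z$.
\end{thm}
\begin{proof}
The first equation is \eqref{sum}. Let $(l_\alpha)$ be the current triple $(\hat x,y+\frac i2,\hat z)$ with the $k$-th spin omitted. With $T$, $m_\alpha$ and $b_\alpha$ as in \S3,
\[
\tau_+(u)-\tfrac14=\sum_\alpha\Bigl(\frac{\phi_\alpha(u)b_\alpha^2}{4(u-u_k)^2}+\frac{2b_\alpha S_k^\alpha m_\alpha(u)}{u-u_k}\Bigr)+T(u).
\]
At $u=u_k$ the residue is $\frac14(1-2u_k)+Y$ and the constant term is $Y'$, where
\[
Y=2\sum_\alpha b_\alpha S_k^\alpha m_\alpha(u_k),\qquad Y'=2\sum_\alpha b_\alpha S_k^\alpha m'_\alpha(u_k)+T(u_k).
\]
At this point $b_\alpha^2\phi_\alpha=\phi_1\phi_2\phi_3=u_k(1-u_k)$, $b_\alpha b_\beta=\phi_\gamma b_\gamma$ and $[l_\alpha,l_\beta]=-im'_\gamma$. As the $2S_k^\alpha$ are Pauli matrices, it follows that $Y^2=u_k(1-u_k)Y'$. Apply this to $\psi_2$ for a joint eigenvector $\psi$. By \eqref{sharp} and \eqref{pf} we obtain the $k$-th equation.

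The quadratic parts of the equations are proportional to $\lambda^2$ and $q_k^2-u_k\lambda^2$, which have no common zero except the origin. By B\'ezout's theorem there are exactly $2^{N+1}$ solutions with multiplicity, and they depend continuously on $\epsilon$. For $\epsilon\notin\frac12\Z$, Theorem \ref{mult} provides $2^{N+1}$ distinct joint eigenvalues, which must be all the solutions. The remaining values of $\epsilon$ follow by continuity.
\end{proof}

\begin{prob}
We have shown that equality of the precession frequencies is sufficient for integrability. Is it also necessary for \eqref{model}, with all $c_ks_k\ne0$, to have $N$ commuting few-body charges?
\end{prob}

\end{document}
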